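\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\calc}{\mathcal C}
\newcommand{\cald}{\mathcal D}
\newcommand{\calf}{\mathcal F}
\newcommand{\calg}{\mathcal G}
\newcommand{\calh}{\mathcal H}
\newcommand{\calm}{\mathcal M}
\newcommand{\FIN}{\mathcal{FIN}}
\newcommand{\FCY}{\mathcal{FCY}}
\newcommand{\VCY}{\mathcal{VCY}}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
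\newcommand{\bF}{\mathbf F}
\newcommand{\Sel}{\mathbf K^{\mathrm{Sel}}}
\newcommand{\Kinv}{\mathbf K^{\mathrm{inv}}}
\newcommand{\THH}{\mathbf{THH}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\Sw}{\mathbf{Sw}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Restriction Theorems and Minimal Families\\ for the Algebraic $K$-Theory of Group Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dress induction computes the algebraic $K$-theory of the group ring of a finite group $G$ from its hyperelementary subgroups, and so says nothing about $p$-groups. We show that from a small explicit degree on, $K_*(\Z G)$ is given by a homotopy limit over those subgroups which are products of a cyclic group and an elementary abelian $p$-group. Thus it is determined by commutative group rings. For Selmer $K$-theory this holds in all degrees, for all coefficient rings, and for all infinite groups mapping onto $G$. We also show that the Farrell-Jones Conjecture allows no such reduction, by determining the smallest class of groups that can replace the virtually cyclic groups for integer coefficients.
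\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper asks how small a family of subgroups can be if it is to determine the algebraic $K$-theory of an integral group ring. Bartels and L\"uck \cite{BL} extended Dress induction \cite{Dress} to infinite groups and thereby shrank the family in the Farrell-Jones Conjecture. At the end of \cite[Section~2]{BL} they also predict a dual theory for groups mapping onto a finite group, in which restriction replaces induction, modelled on a rational result of Farrell and Hsiang \cite{FH}. We find that the two theories behave very differently. For induction all hyperelementary groups are needed. For restriction a small class of abelian groups suffices.

Let $\FCY$, $\FIN$ and $\VCY$ be the classes of finite cyclic, finite and virtually cyclic groups. A finite group is \emph{$p$-hyperelementary} if it has the form $C\rtimes P$ with $P$ a $p$-group and $C$ cyclic of order prime to $p$. Let $\calh$ be the class of groups which are $p$-hyperelementary for some prime $p$. Put
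$$\cald~=~\{\,C\times(\Z/p)^r\mid C\text{ finite cyclic},\ p\text{ a prime},\ r\ge0\,\}.$$
Equivalently, a finite abelian group $D$ lies in $\cald$ if $pD$ is cyclic for some prime $p$. So $\cald$ is closed under subgroups.

For a class $\calf$ we write $E_\calf G$ for the classifying space of the family of subgroups of $G$ lying in $\calf$, and $\Or_\calf(G)$ for the category of orbits $G/H$ with $H\in\calf$. Let $\bK$ denote non-connective $K$-theory and $H^G_*(-;\bK_R)$ the associated $G$-homology theory \cite{DL}. For finite $G$, restriction of scalars makes $G/H\mapsto\bK(RH)$ a contravariant functor as well. It defines a $G$-cohomology theory $H_G^*(-;\bK_R)$.

\begin{theorem}[Restriction theorem for algebraic $K$-theory]\label{the:K}
Let $R$ be the ring of integers in a finite extension $F$ of $\Q$ or of some $\Q_\ell$. Let $G$ be a finite group and let $m$ be the largest Schur index over $F$ of an irreducible character of $G$.
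\begin{enumerate}
\item The restriction map
$$K_n(RG)~\to~\pi_n\Bigl(\holim_{G/D\in\Or_\cald(G)}\bK(RD)\Bigr)$$
is bijective for $n\ge m$ and injective for $n=m-1$.
\item There is a finite $G$-$CW$-complex $X$ with isotropy groups in $\cald$ such that
$$K_n(RG)\to H_G^{-n}(X;\bK_R)$$
is split injective for $n\ge m$, and
$$H_n^G(X;\bK_R)\to K_n(RG)$$
is split surjective for $n\ge\max\{m,\dim X+1\}$.
\end{enumerate}
\end{theorem}

For $R=\Z$ one has $m=1$ for $p$-groups of odd order and for symmetric groups, and $m\le2$ for nilpotent groups. If $G$ has periodic cohomology, only cyclic subgroups occur in the limit. No prime is inverted and no completion is taken.

Let $L_1$ be localization at complex $K$-theory. Clausen's \emph{Selmer $K$-theory} \cite{Clausen} is
$$\Sel~=~L_1\bK\times_{L_1\TC}\TC.$$
It extends \'etale $K$-theory to non-commutative rings \cite{CM}. Theorem~\ref{the:K} will be deduced from the following result, which needs no finiteness condition.

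\begin{theorem}[Restriction theorem for Selmer $K$-theory]\label{the:Sel}
Let $R$ be any ring and let $\phi\colon\Gamma\to G$ be a homomorphism from any group onto a finite group. Let $\bE$ be $\Sel$ or $\TC$. Then the $G$-spectrum $G/H\mapsto\bE(R[\phi^{-1}(H)])$ is $\cald$-nilpotent in the sense of Definition~\ref{def:nil}. In particular
$$\bE(R\Gamma)~\xrightarrow{\simeq}~\holim_{G/D\in\Or_\cald(G)}\bE(R[\phi^{-1}(D)]).$$
\end{theorem}

Write $\mathbf H(\Gamma)$ for the spectrum with homotopy groups $H_*^\Gamma(E_\FIN\Gamma;\bK_R)$. If $\Gamma$ satisfies the Farrell-Jones Conjecture, these groups are direct summands of $K_*(R\Gamma)$, and the complement consists of the Nil-terms \cite{Bartels}.

\begin{theorem}[Restriction theorem for infinite groups]\label{the:inf}
Let $R$ and $F$ be as in Theorem~\ref{the:K}. Let $\phi\colon\Gamma\to G$ be a surjection onto a finite group with torsionfree kernel. Suppose that $E_\FIN\Gamma$ has a $d$-dimensional model. Let $m$ bound the Schur indices over $F$ for all subgroups of $G$.
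\begin{enumerate}
\item The map $\mathbf H(\Gamma)\to\holim_{G/D\in\Or_\cald(G)}\mathbf H(\phi^{-1}(D))$ is bijective on $\pi_n$ for $n\ge d+m$.
\item The relative assembly map $H_n^\Gamma(E_\cald\Gamma;\bK_R)\to H_n^\Gamma(E_\FIN\Gamma;\bK_R)$ is split surjective for all large $n$.
\end{enumerate}
\end{theorem}

One cannot use $\cald$ in the Farrell-Jones Conjecture itself. Let $\calh_I$ consist of $\calh$ and the groups $P\rtimes_\alpha\Z$, where $P$ is a finite $p$-group for some prime $p$ and the order of $\alpha$ is a power of $p$. The reduction of \cite{BL} was improved to $\calh_I$ by Quinn \cite{Quinn} and Davis, Quinn and Reich \cite{DQR}, see also \cite{BFL}. We show that it ends there.

\begin{theorem}[The minimal family for assembly]\label{the:min}
For a class $\calc\subseteq\VCY$ closed under isomorphism and subgroups the following are equivalent.
\begin{enumerate}
\item The map $H_n^G(E_\calc G;\bK_\Z)\to H_n^G(E_\VCY G;\bK_\Z)$ is bijective for all groups $G$ and all $n\in\Z$.
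\item It is bijective for all virtually cyclic groups $G$ and all $n\le0$.
\item $\calh_I\subseteq\calc$.
\end{enumerate}
\end{theorem}

\begin{remark}[Earlier work]
Theorems~\ref{the:K} and~\ref{the:Sel} combine the cyclic groups of Artin induction with the elementary abelian groups of Quillen's work on group cohomology \cite{Quillen}. We use the nilpotence theory of Mathew, Naumann and Noel \cite{MNN17,MNN19}, and the flag manifold argument that goes back to Quillen.

The two closest results are the following. Clausen, Mathew, Naumann and Noel \cite{CMNN} prove descent to cyclic subgroups after telescopic localization, and our treatment of the $L_1$-local terms is theirs. L\"uck, Reich, Rognes and Varisco \cite{LRRV} prove for finite groups that the assembly map for $\TC(-;p)$ and the family $\FCY$ is an equivalence. That is a statement about an infinite homotopy colimit. It gives no information on homotopy limits, and it does not pass to $K$-theory, because a colimit carries errors in low degrees into all higher degrees. The main new step here is the nilpotence of $\THH$ together with its circle action, Theorem~\ref{the:THH}. For derived induction for modular group algebras see Vogeli \cite{Vogeli} and Moselle \cite{Moselle}.
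\end{remark}

\begin{remark}[What is left open]
We do not show that $\cald$ is minimal for restriction or that the bound $m$ is sharp. Theorem~\ref{the:inf} does not cover the Nil-terms.
\end{remark}

The sections are the following.\\[2mm]
\begin{tabular}{ll}
\ref{sec:nil}. & General Nilpotence Principles\\
\ref{sec:THH}. & Topological Hochschild Homology as a Functor on Groupoids\\
\ref{sec:Sel}. & Proof of the Main Result for Selmer $K$-Theory\\
\ref{sec:K}. & Proof of the Main Results for Algebraic $K$-Theory\\
\ref{sec:ex}. & Versions in Terms of Homotopy Fixed Points\\
\ref{sec:min}. & On the Optimality of Hyperelementary Induction\\
& References
\end{tabular}

\section{General Nilpotence Principles}\label{sec:nil}

In this section $G$ is a finite group. We work with $\infty$-categories, so limits and colimits are homotopy limits and colimits. Let $\Sp^G$ be the category of genuine $G$-spectra, regarded as spectral Mackey functors \cite[Section~2]{CMNN}. Put $\T=\R/\Z$. Then $\Sp^G_\T=\Fun(B\T,\Sp^G)$ is the category of Mackey functors with values in $\Fun(B\T,\Sp)$. An \emph{ideal} is a thick subcategory closed under tensoring with arbitrary objects. We write $M/a$ for the cofiber of multiplication by an integer $a$.

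\begin{definition}[Nilpotence]\label{def:nil}
Let $\calf$ be a family of subgroups of $G$. An object of $\Sp^G$ or $\Sp^G_\T$ is \emph{$\calf$-nilpotent} if it lies in the ideal generated by the $G/H_+$ with $H\in\calf$.
\end{definition}

This ideal is the thick subcategory generated by all $G/H_+\otimes Y$ with $H\in\calf$. As a Mackey functor, $G/H_+\otimes Y$ is $Y(G/H\times-)$. Hence an exact functor $\Fun(B\T,\Sp)\to\Sp$, applied to the values of a Mackey functor, preserves $\calf$-nilpotence.

For the next result see \cite[Section~6]{MNN17} and \cite[Section~2]{MNN19}.

\begin{theorem}[Properties of nilpotent $G$-spectra]\label{the:MNN}
\leavevmode
\begin{enumerate}
\item Let $M\in\Sp^G$ be $\calf$-nilpotent. Then $M^G\to\holim_{G/H\in\Or_\calf(G)}M^H$ is an equivalence. There is a finite $G$-$CW$-complex $X$ with isotropy groups in $\calf$ such that $X_+\otimes M\to M$ has a section and $M\to\operatorname{map}(X_+,M)$ has a retraction.
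\item If the geometric fixed points $\Phi^H A$ of a ring $G$-spectrum $A$ vanish for all $H\notin\calf$, then every $A$-module is $\calf$-nilpotent.
\end{enumerate}
\end{theorem}

For $H\subseteq G$ let $NH$ be the normalizer and $WH=NH/H$.

\begin{lemma}\label{lem:layers}
Let $M\in\Sp^G_\T$. Suppose that for every $H\subseteq G$ the object $\Phi^HM$ of $\Fun(B(WH\times\T),\Sp)$ lies in the ideal generated by the $(NH/D)_+$ with $H\subseteq D\subseteq NH$ and $D\in\calf$. Then $M$ is $\calf$-nilpotent.
\end{lemma}

\begin{proof}
Choose a chain of families from the empty family to the family of all subgroups, adding one conjugacy class $(H)$ at a time. Tensoring $M$ with their classifying spaces gives a finite filtration. Its layer $M_H$ has $\Phi^HM_H\simeq\Phi^HM$, and its geometric fixed points vanish outside $(H)$. On $G$-spectra with this vanishing property, $\Phi^H$ is an equivalence onto $\Fun(BWH,\Sp)$, compare \cite[Chapter~V]{LMS}. It carries $G/D_+\otimes-$ to $(G/D)^H_+\otimes-$. Both facts persist after applying $\Fun(B\T,-)$. Since $NH/D$ is a $WH$-orbit in $(G/D)^H$, every layer is $\calf$-nilpotent.
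\end{proof}

Fix a prime $p$ and let $k(1)$ be the first connective Morava $K$-theory at $p$.

\begin{lemma}\label{lem:k1}
The spectrum $\bK(\Z)/p$ lies in the ideal $\mathcal I\subseteq\Sp$ generated by $k(1)$.
\end{lemma}

\begin{proof}
The ideal contains $H\mathbb F_p=k(1)/v_1$. Hence it contains every spectrum with finitely many non-zero homotopy groups, all killed by a power of $p$. Write $\sim$ for equivalence modulo such spectra.

Since $ku/p$ is a sum of suspensions of $k(1)$, it lies in $\mathcal I$. So does $ko/p$, because $ko\otimes C\eta\simeq ku$ and $\eta$ is nilpotent. Put $j=\tau_{\ge0}L_1\mathbb S$. The spectrum $L_1\mathbb S/p$ is the fiber of a self-map of $KO/p$ \cite{Bousfield}. Hence $j/p\sim\tau_{\ge0}(L_1\mathbb S/p)$ agrees up to $\sim$ with the fiber of a self-map of $\tau_{\ge0}(KO/p)\sim ko/p$. Thus $j/p\in\mathcal I$.

The spectrum $Y=\tau_{\ge0}L_1\bK(\Z)$ is a $j$-module. So $Y/p$ is a retract of $j/p\otimes Y$ and lies in $\mathcal I$. By the Quillen-Lichtenbaum Theorem \cite[Chapter~VI]{Weibel}, the map $\bK(\Z)/p\to L_1\bK(\Z)/p$ is bijective on homotopy groups in large degrees. Therefore $\bK(\Z)/p\sim Y/p$.
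\end{proof}

Let $g$ be a central element of a finite group $Z$ and put $C=\langle g\rangle$. Consider the compact Lie group
\begin{equation}\label{eq:Lambda}
\Lambda~=~(Z\times\R)/\langle(g,-1)\rangle.
\end{equation}
It contains $Z$, and we have $\Lambda/Z=\T$ and $\Lambda/C=Z/C\times\T$. In particular it acts on every $Z/C$-space.

\begin{lemma}\label{lem:Lambda}
With the trivial action, $\bK(\Z)/p$ lies in the ideal of $\Fun(B\Lambda,\Sp)$ generated by the $(Z/D)_+$ with $C\subseteq D\subseteq Z$ and $D\in\cald$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:k1} it suffices to treat $k(1)$.

Choose a faithful unitary representation of $Z$ and decompose it into the non-zero eigenspaces $V_\lambda$ of $g$. Choose $a_\lambda\in\R$ with $e^{2\pi ia_\lambda}=\lambda$, and let $t\in\R$ act on $V_\lambda$ by $e^{2\pi ia_\lambda t}$. This makes $V_\lambda$ a representation of $\Lambda$. Let $Y$ be the product of the manifolds of complete flags in the $V_\lambda$. Scalars act trivially on flags, so $\Lambda$ acts on $Y$ through $Z/C$, and $Y$ is a finite $Z/C$-$CW$-complex. The isotropy groups in $Z$ contain $C$. They are diagonalizable in a faithful representation and hence abelian.

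The map $Y_{h\Lambda}\to B\Lambda$ is an iterated projective bundle. By the projective bundle theorem, the local system of $MU$-modules $\operatorname{map}(Y_+,MU)$ on $B\Lambda$ is a finite sum of shifts of the constant system $MU$, with the unit as one summand. Dualizing shows that $MU$ is a retract of $Y_+\otimes MU$ in $\Fun(B\Lambda,\Sp)$. So $MU$ lies in the ideal generated by the $(Z/A)_+$ with $A\supseteq C$ abelian.

For a finite group $W$, the spectrum $k(1)$ with trivial action lies in the ideal of $\Fun(BW,\Sp)$ generated by the orbits whose isotropy groups are elementary abelian $p$-groups \cite[Section~5]{MNN19}. We recall the reason. By induction on $|W|$ and the Thom isomorphism, it suffices to show that the Euler class $e\in k(1)^*(BW)$ of the reduced complex regular representation is nilpotent if $W$ is not an elementary abelian $p$-group. By Quillen's theorem \cite{Quillen} it is nilpotent in mod $p$ cohomology, so $v_1$ divides a power of $e$. It is also nilpotent in $v_1^{-1}k(1)^*(BW)=K(1)^*(BW)$, whose augmentation ideal is nilpotent. So a power of $v_1$ kills a power of $e$, and $e$ is nilpotent.

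Take $W=Z/C$ and pull back to $\Lambda$. Then $k(1)$ lies in the ideal generated by the $(Z/B)_+$ with $B\supseteq C$ and $B/C$ an elementary abelian $p$-group. As a retract of $MU\otimes k(1)$, it lies in the ideal generated by the $(Z/A\times Z/B)_+$. An isotropy group $D$ of such a product is abelian, contains $C$ and satisfies $pD\subseteq C$. Hence $D\in\cald$.
\end{proof}

\section{Topological Hochschild Homology as a Functor on Groupoids}\label{sec:THH}

We now construct the $G$-spectra of Theorem~\ref{the:Sel} and apply Lemma~\ref{lem:layers} to $\THH$.

Let $R$ be a ring, $G$ a finite group, and $\calg$ a small groupoid with a functor $\phi\colon\calg\to G$. For a $G$-set $S$ let $\calg(S)$ be the following groupoid. Its objects are pairs $(x,s)$ with $x\in\calg$ and $s\in S$. A morphism $(x,s)\to(y,t)$ is a morphism $f\colon x\to y$ with $\phi(f)s=t$. If $\calg$ is a group mapping onto $G$, then $\calg(G/H)$ is equivalent to $\phi^{-1}(H)$.

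The category of perfect $R\calg(G/H)$-modules is the category of homotopy $H$-orbits of the category of perfect $R\calg(G/1)$-modules. By \cite[Section~2]{CMNN} these categories form a Mackey functor under induction and restriction. It is a module over the Mackey functor $G/H\mapsto\Fun(BH,\operatorname{Perf}(\Z))$. A localizing invariant $\bE$ therefore yields a $G$-spectrum $\bE_\calg$, natural in $\calg$, with
$$\bE_\calg(S)=\bE(R\calg(S)).$$
For $\bE=\THH$ we obtain an object of $\Sp^G_\T$. For $\bK$, $\TC$, their $L_1$-localizations and $\Sel$ we obtain modules over the $E_\infty$-ring $G$-spectrum $\Sw$ with $\Sw^H=\bK(\Fun(BH,\operatorname{Perf}(\Z)))$. This is the spectrum version of the Swan functor of \cite[Section~3]{BL}.

For $g\in G$ let $Z_g$ be the centralizer and let $\Lambda_g$ be the group \eqref{eq:Lambda} of the pair $(Z_g,g)$.

\begin{lemma}\label{lem:loops}
There are objects $N_g\in\Fun(B\Lambda_g,\Sp)$, each a retract of $\bK(\Z)\otimes N_g$, and a $\T$-equivariant equivalence
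$$(X\otimes\THH_\calg)^G~\simeq~\bigoplus_{(g)}\,(X^g\otimes N_g)_{hZ_g},$$
natural in the pointed $G$-$CW$-complex $X$. The sum runs over the conjugacy classes of $G$.
\end{lemma}

\begin{proof}
This is the usual centralizer decomposition with the circle action retained. Both sides preserve colimits in $X$, so it suffices to treat $X=S_+$ for orbits $S$, naturally in $S$. Let $L$ denote the free loop space. There is a natural $\T$-equivalence
$$\THH(R\calg(S))\simeq\THH(R)\otimes LB\calg(S)_+,$$
see \cite[Section~IV.3]{NS}. Since $B\calg(S)=B\calg\times_{BG}S_{hG}$, we have
$$LB\calg(S)=LB\calg\times_{LBG}L(S_{hG}).$$
The space $(LBG)_{h\T}$ is $\coprod_{(g)}B\Lambda_g$, mapping to $B\T$ by the projections $\Lambda_g\to\T$. Hence a $\T$-space over $LBG$ amounts to a collection of spaces $Y_g$ with $\Lambda_g$-action, its fibers, and it is recovered as $\coprod_{(g)}(Y_g)_{hZ_g}$. The fiber of $L(S_{hG})$ is the set $S^g$, on which $\Lambda_g$ acts through $\pi_0\Lambda_g=Z_g/\langle g\rangle$.

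Let $F_g$ be the fiber of $LB\calg$. Put $N_g=\THH(R)\otimes(F_g)_+$, where $\Lambda_g$ acts on $\THH(R)$ through $\T$. This gives the formula. The trace $\bK(\Z)\to\THH(\Z)$ is a ring map which is $\T$-equivariant for the trivial action on the source. Since $\THH(R)$ is a $\THH(\Z)$-module, $N_g$ is a retract of $\bK(\Z)\otimes N_g$.
\end{proof}

\begin{theorem}[Nilpotence of $\THH$]\label{the:THH}
For every prime $p$ the object $\THH_\calg/p$ of $\Sp^G_\T$ is $\cald$-nilpotent.
\end{theorem}

\begin{proof}
We verify the condition of Lemma~\ref{lem:layers} for a subgroup $H$. It depends only on the restriction to $NH$, which is the object associated to the groupoid $\calg(G/NH)$ over $NH$. So we may assume that $H$ is normal. Put $W=G/H$.

Let $\widetilde E$ be a pointed $G$-$CW$-complex with $\widetilde E^K\simeq S^0$ if $K\supseteq H$ and $\widetilde E^K$ contractible otherwise. Put $X=W_+\wedge\widetilde E$. Then $\Phi^HM=(X\otimes M)^G$ for every $M$, with $W$ acting by right translation on $X$. The set $W^g$ is empty unless $g\in H$, and $\widetilde E^g$ is contractible unless $\langle g\rangle\supseteq H$. So $X^g\simeq W_+$ if $g$ generates $H$, and $X^g$ is contractible otherwise. Lemma~\ref{lem:loops} gives an equivalence of spectra with $W\times\T$-action
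$$\Phi^H(\THH_\calg/p)~\simeq\bigoplus_{(g),\,\langle g\rangle=H}\ind_{Z_g/H}^W\bigl((N_g/p)_{hH}\bigr).$$
Here $\Lambda_g/H=Z_g/H\times\T$ acts on $(N_g/p)_{hH}$. If $H$ is not cyclic, the sum is empty.

Let $g$ generate $H$. The object $N_g/p$ is a retract of $\bK(\Z)/p\otimes N_g$. By Lemma~\ref{lem:Lambda} it lies in the thick subcategory generated by objects $(Z_g/D)_+\otimes Y$ with $H\subseteq D\subseteq Z_g$ and $D\in\cald$. Since $H$ acts trivially on $Z_g/D$, the exact functor $\ind_{Z_g/H}^W((-)_{hH})$ sends such an object to
$$\ind_{Z_g/H}^W\bigl((Z_g/D)_+\otimes Y_{hH}\bigr).$$
Now $Z_g/D$ is a $Z_g$-orbit in $G/D$. By the projection formula the last object is a retract of $(G/D)_+\otimes\ind_{Z_g/H}^W(Y_{hH})$, as required.
\end{proof}

\section{Proof of the Main Result for Selmer $K$-Theory}\label{sec:Sel}

We keep the notation of Section~\ref{sec:THH}. By Swan's induction theorem \cite[Corollary~4.2]{Swan}, there is an integer $a\ge1$ such that for every $H\subseteq G$ the element $a\cdot1\in\pi_0\Sw^H$ is a sum of elements induced from cyclic subgroups. The argument for the next lemma is taken from \cite{CMNN}.

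\begin{lemma}\label{lem:L1}
The $G$-spectra $(L_1\bK)_\calg$ and $(L_1\TC)_\calg$ are $\FCY$-nilpotent.
\end{lemma}

\begin{proof}
Since $L_1$ is smashing, both are modules over $L_1\mathbb S\otimes\Sw$. Let $H$ be non-cyclic. Elements induced from proper subgroups vanish in $\pi_0\Phi^H\Sw$, so $a=0$ there. A rationally trivial $E_\infty$-ring is $K(1)$-acyclic at every prime \cite{MNN15}, and hence $L_1$-acyclic. Thus $\Phi^H(L_1\mathbb S\otimes\Sw)=L_1\Phi^H\Sw=0$, and Theorem~\ref{the:MNN}~(b) applies.
\end{proof}

We can now prove Theorem~\ref{the:Sel}. We do so for an arbitrary groupoid $\calg$ over $G$.

\begin{proof}
Let $p$ be a prime. The spectra $\THH(R\calg(S))$ are connective. By Nikolaus and Scholze \cite{NS} there is a fiber sequence of $G$-spectra
$$\TC_\calg/p~\to~(\THH_\calg/p)^{h\T}~\to~(\THH_\calg/p)^{t\T}.$$
The functors $(-)^{h\T}$ and $(-)^{t\T}$ are exact, so $\TC_\calg/p$ is $\cald$-nilpotent by Theorem~\ref{the:THH}. By Lemma~\ref{lem:L1} the same holds for $\Sel_\calg/p$.

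Let $M$ be $\TC_\calg$ or $\Sel_\calg$. Then $M/a$ is $\cald$-nilpotent, being an iterated extension of spectra $M/p$. Since $M$ is a $\Sw$-module, multiplication by $a$ factors through $S_+\otimes M$ for a finite $G$-set $S$ with cyclic isotropy groups. In the Verdier quotient of $\Sp^G$ by the $\cald$-nilpotent objects, multiplication by $a$ on $M$ is therefore both invertible and zero. Hence $M$ is $\cald$-nilpotent. The statement about limits follows from Theorem~\ref{the:MNN}~(a).
\end{proof}

\section{Proof of the Main Results for Algebraic $K$-Theory}\label{sec:K}

Let $\Kinv$ be the fiber of the trace $\bK\to\TC$. The fiber $\bF$ of $\bK\to\Sel$ is also the fiber of $\Kinv\to L_1\Kinv$. In particular it is a localizing invariant with torsion homotopy groups. We need three known results.

\begin{itemize}
\item The invariant $\Kinv$, and hence $\bF$, is unchanged by dividing out a nilpotent ideal and sends Milnor squares of rings to cartesian squares \cite{DGM}, \cite{LT}.
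\item If $A$ is a $\Z_p$-algebra which is finitely generated as a module, then $K_n(A;\Z_p)\to TC_n(A;\Z_p)$ is bijective for $n\ge0$ \cite{HM}.
\item Let $Y$ be a variety in characteristic zero whose residue fields have virtual $p$-cohomological dimension at most $c$. Then $\bK(Y)\to\Sel(Y)$ is $p$-locally bijective on $\pi_n$ for $n\ge\max\{c-2,0\}$. For a finite field it is bijective for $n\ge0$ \cite[Theorems~1.1 and~1.2]{CM}.
\end{itemize}

\begin{lemma}\label{lem:F}
For $R$, $G$ and $m$ as in Theorem~\ref{the:K} we have $\pi_n\bF(RG)=0$ for $n\ge m-1$.
\end{lemma}

\begin{proof}
Fix a prime $p$. Call a ring $A$ \emph{good} if $\pi_n\bF(A)_{(p)}=0$ for $n\ge m-1$. This vanishing condition on spectra is preserved by limits, sums, retracts and extensions. Finite rings are good, by nil-invariance and Morita invariance.

Let $\Delta$ be a division algebra of degree at most $m$ whose center is a finite extension of $\Q$ or of some $\Q_\ell$. Then $\bF(\Delta)$ is a retract of $\bF(Y)$ for a Severi-Brauer variety $Y$ of dimension at most $m-1$ \cite{Bernardara}. The residue fields of $Y$ have virtual cohomological dimension at most $m+1$. So $\Delta$ is good. Schur indices do not increase under field extension. Hence $FG$ is good, and so is $F_vG$ for each completion $F_v$ at a finite place.

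Next consider $A=R[1/p]G$. Let $\calm\supseteq A$ be a maximal $R[1/p]$-order in $FG$. On $\Z[1/p]$-algebras $\TC/p$ vanishes, so there $\bF_{(p)}$ is the $p$-localized fiber of $\bK\to L_1\bK$. This fiber is an exact, sum-preserving functor of the spectrum $\bK$. By Quillen's localization theorem the fiber of $\bK(\calm)\to\bK(FG)$ is a sum of $K$-theory spectra of finite fields. So $\calm$ is good. Choose an integer $b\ge1$ with $I=b\calm\subseteq A$. The Milnor square $A=\calm\times_{\calm/I}A/I$, in which $\calm/I$ and $A/I$ are finite, shows that $A$ is good.

Let $\widehat R$ be the $p$-adic completion of $R$. By the second result above, $\pi_n(\Kinv(\widehat RG)/p)=0$ for $n\ge1$. A torsion spectrum which is bounded above is $L_1$-acyclic. Hence $\bF(\widehat RG)/p\simeq\Kinv(\widehat RG)/p$. It follows that the torsion group $\pi_n\bF(\widehat RG)$ has no element of order $p$ for $n\ge0$. So $\widehat RG$ is good.

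Finally, $RG$ and $\widehat RG$ have the same perfect $p$-power torsion modules. Therefore $\bF(RG)$ is the pullback of
$$\bF(R[1/p]G)~\to~\bF(\widehat R[1/p]G)~\leftarrow~\bF(\widehat RG).$$
All three rings are good, and hence so is $RG$.
\end{proof}

Next we prove Theorem~\ref{the:K}.

\begin{proof}
(a) By Theorem~\ref{the:Sel} for $\Gamma=G$, the fiber of $\bK(RG)\to\holim\bK(RD)$ agrees with the fiber of $\bF(RG)\to\holim\bF(RD)$. Abelian groups have trivial Schur indices, so $\pi_n\bF(RD)=0$ for $n\ge0$ by Lemma~\ref{lem:F}. The same holds for the limit. Using Lemma~\ref{lem:F} for $G$, we see that $\pi_n$ of the fiber vanishes for $n\ge m-1$. This proves (a).

(b) Choose $X$ for the $G$-spectrum $\Sel_G$ as in Theorem~\ref{the:MNN}~(a). Then both assertions hold for Selmer $K$-theory in all degrees. The map $K_n(RG)\to\pi_n\Sel(RG)$ is bijective for $n\ge m$, which gives the split injectivity. By induction over the cells, $\pi_n(X_+\otimes\bF_G)^G=0$ for $n\ge\dim X$. So $H_n^G(X;\bK_R)$ agrees with its Selmer analogue for $n\ge\dim X+1$, which gives the split surjectivity.
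\end{proof}

We turn to the proof of Theorem~\ref{the:inf}.

\begin{proof}
Let $Y$ be a $d$-dimensional model for $E_\FIN\Gamma$. The transport groupoid of an orbit $\Gamma/H$ maps to $G$, so a localizing invariant $\bE$ defines a functor $\Or(\Gamma)\to\Sp^G$. Extend it by colimits to $\Gamma$-$CW$-complexes and let $\bE_Y$ be its value at $Y$. For a $G$-$CW$-complex $X$ we have
$$\pi_n(X_+\otimes\bE_Y)^G=H_n^\Gamma(Y\times\phi^*X;\bE_R),$$
as one checks on orbits. In particular $(\bK_Y)^D=\mathbf H(\phi^{-1}(D))$.

The skeleta of $Y$ give a finite filtration of $\bE_Y$. The isotropy groups of $Y$ embed in $G$. So the $i$-th layer is a sum of copies of the finitely many $G$-spectra $\Sigma^i\bE_H$ associated to the inclusions $H\subseteq G$. An ideal containing an object contains every sum of copies of it. Hence $\Sel_Y$ is $\cald$-nilpotent by Section~\ref{sec:Sel}. By Lemma~\ref{lem:F} all fixed point spectra of $\bF_Y$ have vanishing $\pi_n$ for $n\ge d+m-1$. Now (a) follows as in the previous proof.

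For (b) choose $X$ for $\Sel_Y$ as in Theorem~\ref{the:MNN}~(a). The projection $Y\times\phi^*X\to Y$ induces a split surjection on homology with coefficients in $\Sel_R$. For $n\ge d+\dim X+m$, Lemma~\ref{lem:F} allows us to replace $\Sel_R$ by $\bK_R$ on both sides. The isotropy groups of $Y\times\phi^*X$ embed in those of $X$ and so lie in $\cald$. Therefore the projection factors through $E_\cald\Gamma$ up to $\Gamma$-homotopy.
\end{proof}

\section{Versions in Terms of Homotopy Fixed Points}\label{sec:ex}

Theorem~\ref{the:K}~(b) has the following concrete meaning. For $n\ge m$ the group $K_n(RG)$ is a direct summand of a group with a filtration of length $\dim X+1$. The filtration quotients are subquotients of finite sums of groups $K_{n+s}(RD)$ with $D\in\cald$ and $0\le s\le\dim X$. The number of summands does not depend on $n$.

When $E_\cald G$ has a simple model, one obtains a closed formula.

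\begin{example}[Groups of order $p^3$]
Let $G$ be non-abelian of order $p^3$, with center $C$ and maximal subgroups $A_0,\dots,A_p$. The subgroups in $\cald$ are exactly the proper subgroups. Inspection of fixed sets shows that $E_\cald G$ is the homotopy pushout of
$$E(G/C)~\leftarrow~\coprod_{i=0}^pE(G/C)~\to~\coprod_{i=0}^pE(G/A_i).$$
Hence $K_n(\Z G)$ is the $n$-th homotopy group of the homotopy pullback of
$$\bK(\Z C)^{h(G/C)}~\to~\prod_{i=0}^p\bK(\Z C)^{h(G/C)}~\leftarrow~\prod_{i=0}^p\bK(\Z A_i)^{h(G/A_i)}.$$
The actions are those coming from the orbit category. The formula holds for $n\ge1$, except that for the quaternion group we need $n\ge2$.
\end{example}

\section{On the Optimality of Hyperelementary Induction}\label{sec:min}

The proof of Theorem~\ref{the:min} takes place in degrees $\le0$. With coefficients in $\Q$, the need for all of $\calh$ is a classical fact of character theory. We first carry it over to $\Z$.

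\begin{lemma}\label{lem:finite}
Every group $H\in\calh$ embeds in a finite group $G$ with $\pi_0\Phi^G\bK_\Z\ne0$, where $\bK_R$ denotes the $G$-spectrum $G/L\mapsto\bK(RL)$.
\end{lemma}

\begin{proof}
Let $H$ be $p$-hyperelementary. Choose distinct primes $q_1,q_2,q_3\equiv1\bmod p$ not dividing $|H|$, and put
$$G=H\times\prod_{i=1}^3(\Z/q_i\rtimes\Z/p)$$
with faithful actions. Then $G=C\rtimes P$ is $p$-hyperelementary. For a field $k$ of characteristic zero, $\pi_0\Phi^G\bK_k$ is $K_0(kG)$ modulo the classes induced from proper subgroups.

Let $c$ generate $C$, and consider the surjection $K_0(\Q G)\to\Z/p$ sending a character $\chi$ to $\chi(c)$. Suppose that $\chi$ is induced from the character $\psi$ of a rational representation of $L\subsetneq G$. If $C\not\subseteq L$, then $\chi(c)=0$. If $C\subseteq L$, then $\chi(c)=[G:L]\,\psi(c)$, because $\psi$ is constant on the generators of $C$. This is divisible by $p$. Hence $(\pi_0\Phi^G\bK_\Q)_{(p)}\ne0$.

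Let $\ell$ be any prime and choose $i\ne j$ with $q_i,q_j\ne\ell$. The Galois group of $\Q_\ell$ acts on the $q_iq_j$-th roots of unity through a cyclic group, whereas $P$ acts on $\Z/q_iq_j$ through $(\Z/p)^2$. So $G$ is not $\Q_\ell$-elementary at $p$. The Witt-Berman Theorem \cite[Theorems~27 and~28]{Serre} gives $(\pi_0\Phi^G\bK_{\Q_\ell})_{(p)}=0$.

By localization, the cofiber of $\bK_\Z\to\bK_\Q$ is the sum over $\ell$ of the cofibers $Q_\ell$ of $\bK_{\Z_\ell}\to\bK_{\Q_\ell}$. The rings $\Z_\ell L$ have no negative $K$-groups. This follows from the Milnor square with a maximal order, since idempotents lift. So $\pi_0\Phi^G\bK_{\Q_\ell}$ surjects onto $\pi_0\Phi^GQ_\ell$, which therefore vanishes $p$-locally. Hence $\pi_0\Phi^G\bK_\Z\to\pi_0\Phi^G\bK_\Q$ is $p$-locally surjective.
\end{proof}

For the infinite groups we use a Swan module with a parameter. Let $G=P\rtimes_\alpha\langle t\rangle$ with $P$ a finite $p$-group and $\langle t\rangle\cong\Z$. Let $E$ be the largest elementary abelian quotient of $P$ on which $\alpha$ acts trivially. Then $G$ maps onto $\overline G=E\times\langle t\rangle$ and further onto $E\times\Z/p$.

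\begin{lemma}\label{lem:infinite}
Suppose that $|E|\ge p^2$. Let $\calf$ be a family of subgroups of $G$ none of which maps onto $E\times\Z/p$. Then $H_0^G(E_\calf G;\bK_\Z)\to K_0(\Z G)$ is not surjective.
\end{lemma}

\begin{proof}
Put $A=\Z_pE$, so that $\Z_p\overline G=A[t^{\pm1}]$. Let $\calm$ be the maximal order of $\Q_pE$ and $I=|E|\calm\subseteq A$. The Picard groups of $\calm[t^{\pm1}]$ and $(A/I)[t^{\pm1}]$ vanish. So Milnor patching identifies $\Pic(\Z_p\overline G)$ with the cokernel of
$$\calm[t^{\pm1}]^\times\times(A/I)[t^{\pm1}]^\times~\to~(\calm/I)[t^{\pm1}]^\times.$$

For $f$ in the target let $c(f)\in\calm/I$ be the coefficient of $t$ in $tf'/f$. This defines a homomorphism $c$. It takes values in $\rad\calm/I$, because modulo the radical $f$ is a monomial in each factor. The trace $\tr$ of the $\Q_p$-algebra $\Q_pE$ satisfies
$$\tr(\rad\calm)\subseteq p\Z_p,\qquad\tr(A)=|E|\Z_p\subseteq p^2\Z_p.$$
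The units of $\calm[t^{\pm1}]$ are monomials in each factor and are killed by $c$. So $\tr\circ c$ induces a homomorphism
$$\lambda\colon\Pic(\Z_p\overline G)\to p\Z_p/p^2\Z_p.$$

We claim that $\lambda$ vanishes on the image of $\Pic(\Z_pL)$ for every subgroup $L\subseteq\overline G$ of index $p$. If $L=E\times\langle t^p\rangle$, the image is represented by units $f(t^p)$, which $c$ kills. Otherwise $L=E'\times\langle gt\rangle$ with $[E:E']=p$ and $g\in E$. Let $\calm'$ and $\tr'$ be the maximal order and the trace of $\Q_pE'$. The image is represented by units $f(gt)$, where $f$ has coefficients in $\calm'/|E|\calm'$. Here $c(f(gt))=gy$ with $y\in\rad\calm'$. The trace $\tr(gy)$ is $p\cdot\tr'(gy)\in p^2\Z_p$ if $g\in E'$, and zero if $g\notin E'$. This proves the claim.

Let $\mu$ be the composite of $K_0(\Z G)\to K_0(\Z_p\overline G)$, the determinant, and $\lambda$. The image in $\overline G$ of every member of $\calf$ lies in some $L$ as above. Subgroups of $\overline G$ have the form $E''$ or $E''\times\Z$ with $E''$ elementary abelian. Their group rings over $\Z_p$ have no negative $K$-groups, by the Bass-Heller-Swan decomposition and the vanishing of the negative Nil-groups of one-dimensional noetherian rings \cite[Chapter~III]{Weibel}. By naturality of assembly and the Atiyah-Hirzebruch spectral sequence, the image of $H_0^G(E_\calf G;\bK_\Z)$ in $K_0(\Z_p\overline G)$ lies in the sum of the images of the $K_0(\Z_pL)$. So $\mu$ vanishes on the image of the assembly map.

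It remains to see that $\mu\ne0$. Put $N=\sum_{x\in P}x$. The ring $\Z G$ is the pullback of $\Z[t^{\pm1}]$ and $\Z G/(N)$ over $(\Z/|P|)[t^{\pm1}]$. Patching free modules of rank one along the unit $1+pt$ gives a projective $\Z G$-module. It induces up to the line bundle over $\Z_p\overline G$ obtained in the same way from $E$. Up to inversion, this line bundle is represented by $f=(1+pt,1,\dots,1)$, where the first factor $\Z_p$ of $\calm$ belongs to the trivial character. We get $c(f)=(p,0,\dots,0)$ and $\lambda(f)=p\ne0$.
\end{proof}

We finish with the proof of Theorem~\ref{the:min}.

\begin{proof}
The implication (c) $\Rightarrow$ (a) is known. By \cite{Quinn} and \cite{BFL} one may replace $\VCY$ by the class of extensions of a finite $p$-group with finite or infinite cyclic kernel. By \cite{DQR} one may discard the infinite groups which do not map onto $\Z$. The groups that remain are those of $\calh_I$. Now apply the Transitivity Principle \cite[Section~1]{BL}. The implication (a) $\Rightarrow$ (b) is trivial.

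Assume (b). Let $H\in\calh$, choose $G\supseteq H$ as in Lemma~\ref{lem:finite}, and suppose that $G\notin\calc$. Let $Q$ be the cofiber of $(E_\calc G)_+\otimes\bK_\Z\to\bK_\Z$. By (b) we have $\pi_nQ^L=0$ for all $L\subseteq G$ and $n\le0$. Hence $\pi_0\Phi^GQ=0$. But $E_\calc G$ has no $G$-fixed point, so $\Phi^GQ=\Phi^G\bK_\Z$. This is a contradiction. Thus $G$ lies in $\calc$, and so does $H$.

Now let $G=P\rtimes_\alpha\langle t\rangle$ with $P$ a finite $p$-group and $\alpha$ of order $p^k$. To show $G\in\calc$ we may replace $G$ by $G\times(\Z/p)^2$, so that $|E|\ge p^2$. By (b) and Lemma~\ref{lem:infinite}, some subgroup $V\in\calc$ of $G$ maps onto $E\times\Z/p$. It suffices to find a copy of $G$ in $V$.

The image of $V$ in $\Z$ is $b\Z$ with $b$ prime to $p$. Put $q=p^k|P|$ and choose $yt^b\in V$ with $y\in P$. Since $t^{p^k}$ is central, we have $t^{bq}=(yt^b)^q\in V$. The finite $p$-group $G/\langle t^q\rangle$ has Frattini quotient $E\times\Z/p$, so $V$ maps onto it. Hence for each $x\in P$ there is $n$ with $xt^{qn}\in V$. Then $b$ divides $n$, and so $x\in V$. Thus $V=P\rtimes\langle t^b\rangle$. For a positive multiple $b'$ of $b$ with $b'\equiv1\bmod p^k$, the subgroup $P\rtimes\langle t^{b'}\rangle$ of $V$ is isomorphic to $G$.
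\end{proof}

\end{document}
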